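\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\tO}{\widetilde O}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Dg}{D_{\mathrm{gen}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\sta}{\mathsf a}
\newcommand{\stb}{\mathsf b}
\newcommand{\stc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\df}{def}

\title{On the Rank of Sparse Random Graphs at the Karp--Sipser Threshold}
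\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The corank of the adjacency matrix of $G\sim\mathbb G(n,p)$ is at least the number of isolated vertices left by Karp--Sipser leaf removal. The difference is known to vanish with high probability when $np\to\infty$, and to be explained by a few short cycles when $np$ is a constant other than $e$. We treat every $p\le 1/2$, including the threshold $np=e$. The difference is always $O(n^{1/5})$ in probability, and it has this order exactly in the window $np=e+O(n^{-2/5})$. There we find its limit law, in terms of the maximum of an integrated Brownian motion. In particular, the rank formula of Glasgow, Kwan, Sah and Sawhney fails at the threshold. Outside the window we bound the difference by $1+n^{-1}|np-e|^{-3}$, up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\sim\mathbb G(n,p)$ be an Erd\H os--R\'enyi random graph, and let $A$ be its adjacency matrix. Costello, Tao and Vu \cite{CTV} proved that $A$ is invertible with high probability when $p=1/2$, and Costello and Vu \cite{CV} located the threshold for invertibility at $\log(n)/n$. For smaller $p$, the problem is to find the rank.

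The main combinatorial tool is the leaf-removal process of Karp and Sipser \cite{KS}, which repeatedly deletes a vertex of degree one together with its neighbor. It ends with a set $I_{\KS}$ of isolated vertices and a graph $G_{\KS}$ of minimum degree at least two, the \emph{core}. Each step preserves the corank, so the \emph{defect}
\[
\df(G):=\corank(A)-|I_{\KS}|
\]
is the corank of the core.

Bordenave, Lelarge and Salez \cite{BLS} showed that the defect is $o(n)$ when $np$ is constant. DeMichele, Glasgow and Moreira \cite{DGM} proved that it is zero with high probability when $np\to\infty$ and $p\le1/2$. The strongest result so far is due to Glasgow, Kwan, Sah and Sawhney \cite{GKSS}. Call an induced cycle \emph{special} if its length is divisible by four and every second vertex has degree two, and let $s(\cdot)$ count special cycles, with isolated ones counted twice. They proved that if $np\neq e$ is constant, then with high probability
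\begin{equation}\label{eq:gkss}
\df(G)=s(G_{\KS}),
\end{equation}
and that this number is bounded in probability.

The excluded value $np=e$ is the threshold beyond which the core has linear size \cite{KS,AFP}. Whether \eqref{eq:gkss} holds there was left open in \cite{GKSS}, where it was suggested that the defect has order at least $\log n$. The rank satisfies a central limit theorem at the threshold \cite{GKSS2}, but this says nothing below the scale $\sqrt n$. Budzinski and Contat \cite{BC}, following their work with Curien \cite{BCC}, showed that the critical core has order $n^{3/5}$ vertices, of which order $n^{2/5}$ have degree greater than two. This bounds the defect by order $n^{2/5}$.

Our main result finds the order and the limit law of the defect at the threshold, as part of a statement for all $p\le1/2$. Let $B$ be a standard Brownian motion and let $\kappa=(1152e)^{1/5}$. For $\lambda\in\mathbb R$, define
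\[
\Psi_\lambda(s)=\int_0^s\Big(B_t+\frac{24\lambda}{e\kappa^2}\,t-t^3\Big)dt,
\qquad
\Xi_\lambda=\frac{12}{\kappa}\Big(\max_{s\ge0}\Psi_\lambda(s)-\Psi_\lambda(\zeta_\lambda)\Big),
\]
where $\zeta_\lambda$ is the largest zero of $\Psi_\lambda'$. Set $\Xi_{\pm\infty}=0$.

\begin{theorem}[Rank of $A$]\label{thm:main}
Let $p\le1/2$, and suppose that $n^{2/5}(np-e)\to\lambda\in[-\infty,\infty]$. Then
\[
\frac{\corank(A)-|I_{\KS}|}{n^{1/5}}\xrightarrow{\ d\ }\Xi_\lambda .
\]
If $\lambda$ is finite, then $\Xi_\lambda>0$ almost surely.
\end{theorem}

Passing to subsequences shows that $n^{-1/5}\df(G)$ is bounded in probability for every sequence $p\le1/2$. The theorem also answers the question about \eqref{eq:gkss} in the negative.

\begin{corollary}\label{cor:special}
If $np=e+O(n^{-2/5})$, then $s(G_{\KS})/\log n$ is bounded in probability. Hence \eqref{eq:gkss} fails with high probability.
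\end{corollary}

Our second theorem describes how the defect decays as $p$ leaves the window.

\begin{theorem}[Rank outside the window]\label{thm:outside}\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that for every $p\le1/2$, with high probability,
\[
\df(G)\le(\log n)^C\Big(1+\frac1{n|np-e|^3}\Big).
\]
\item If $n^{-2/5}\ll e-np\le n^{-1/3-\delta}$ for a fixed $\delta>0$, then
\[
n(e-np)^3\df(G)\xrightarrow{\ d\ }e^4|\mathcal N|^3\max_{0\le s\le1}\int_s^1b(r)\,dr,
\]
where $\mathcal N$ is standard normal and $b$ is an independent standard Brownian bridge.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove a matching lower bound for $n^{-2/5}\ll np-e\ll n^{-1/3}$, and we do not determine the exact range in which \eqref{eq:gkss} holds. Theorem~\ref{thm:outside} suggests that this range is $|np-e|\gg n^{-1/3}$. We also do not treat the bipartite model of \cite{DGM,GKSS}.
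\end{remark}

\subsection{Additional Results}
The new linear dependencies still have a combinatorial explanation, to first order. Let $\nu(G)$ be the matching number, and let $\sigma(G)$ be the largest number of non-zero entries of $A$ in distinct rows and columns.

\begin{theorem}[Rank and matchings]\label{thm:match}
If $np=e+O(n^{-2/5})$, then with high probability $\rank_{\F_2}(A)$, $\rank(A)$, $2\nu(G)$ and $\sigma(G)$ are all within $n^{0.197}$ of each other.
\end{theorem}

Thus, for finite $\lambda$, Theorem~\ref{thm:main} also holds with $\corank(A)$ replaced by the number of vertices missed by a maximum matching.

\subsection{Notation}
We write \emph{whp} for probability $1-o(1)$ and \emph{wvhp} for probability $1-n^{-\omega(1)}$. The symbol $\tO$ hides a fixed power of $\log n$, and $O_P,o_P$ denote bounds in probability. The letter $K$ denotes a sufficiently large absolute constant, which may differ between statements.

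The \emph{configuration model} pairs the half-edges of a degree sequence uniformly at random. Our sequences have bounded mean square and logarithmic maximum degree. For such sequences the model is simple with probability bounded away from zero. By a theorem of Janson \cite[Theorems 2.1 and 3.2]{J}, it can also be coupled with a uniformly random simple graph with the same degrees so that whp the two differ by $O_P(1)$ switchings.

\subsection{Outline}
Section~\ref{sec:overview} sketches the argument. Section~\ref{sec:glue} proves two inequalities on random gluing, and Section~\ref{sec:ks} finds the size of the core. Sections~\ref{sec:upper} and~\ref{sec:critical} estimate its corank. We deduce the theorems in Section~\ref{sec:proofs}.

\section{Technical Overview}\label{sec:overview}

Over $\F_2$ the matrix $A$ is alternating, so its rank is the order of a non-zero principal Pfaffian. Hence, for every graph,
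\begin{equation}\label{eq:sandwich}
\rank_{\F_2}(A)\le\rank(A)\le\sigma(G),\qquad \rank_{\F_2}(A)\le2\nu(G)\le\sigma(G).
\end{equation}
Leaf removal lowers all four quantities by two, and $\sigma(G)$ is the rank of a generic matrix with the same support as $A$. We therefore bound the corank of the core from above over $\F_2$, and from below with generic entries.

\subsection{Overview of Theorem~\ref{thm:main}}
The critical core is essentially a random cubic graph on $N\asymp n^{2/5}$ vertices whose edges have been replaced by long paths. Only the parities of their lengths matter, and these are nearly uniform. We cut $L=N^{0.9}$ edges and put independent random boundary conditions on the loose ends. Our gluing inequalities express the original corank, up to $o(\sqrt N)$, as a maximum over the law of these conditions. The conditions create new leaves, so leaf removal can be restarted. The number of leaves it produces behaves like a Brownian bridge, and the quantity to be maximized is the integral of this bridge.

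Replacing edges by independent boundary conditions is the idea of the interpolation method \cite{FL,BGT,Sal}, which was applied to rank problems in \cite{CEGHR}. That method usually gives a bound in one direction, as in our Lemma~\ref{lem:lower}. Our main tool is Lemma~\ref{lem:upper}, an exact inequality in the other direction.

\subsection{Overview of Theorem~\ref{thm:outside}}
Below the window the core is smaller, and the same argument applies. Above it, Lemma~\ref{lem:upper} bounds the corank by about the square root of the number of cubic vertices in the support of the kernel. Conversely, a small corank forces a small support once a few random edges are constrained to vanish. Alternating between these two facts halves the bound on the corank until it reaches the claimed value.

\section{Cutting and Gluing}\label{sec:glue}

\subsection{Definitions}
\begin{definition}[Network]
A \emph{network} $\Gamma$ is a multigraph with $2L$ distinguished vertices of degree one, called \emph{ports}. Let $A$ be its adjacency matrix over $\F_2$, where a loop contributes $2=0$. The \emph{data} of a vector $x$ at a vertex $i$ is the pair $(x_i,y_i)$, where $y=Ax$. A \emph{state} is one of the subspaces
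\[
0,\qquad \sta=\langle(1,0)\rangle,\qquad \stb=\langle(0,1)\rangle,\qquad \stc=\langle(1,1)\rangle .
\]
Every vertex other than a port has a fixed state, which is $\sta$ unless we say otherwise. Once the ports are given states, a \emph{solution} is a vector whose data at each vertex lie in the state of that vertex. We write $D$ for the dimension of the space of solutions.
\end{definition}

For an ordinary multigraph, $D$ is the corank over $\F_2$. A port in state $\sta$ is an ordinary leaf, and a port in state $\stb$ is in effect deleted. A port in state $0$ is \emph{closed}. Opening a closed port enlarges the space of solutions, and raises $D$ by $0$ or $1$.

We \emph{glue} two ports $i,j$ by replacing their conditions with one of the systems
\[
\text{(even)}\quad x_i=x_j,\ \ y_i+y_j=0,\qquad\qquad\text{(odd)}\quad y_i+x_j=y_j+x_i=0 .
\]
The first identifies $i$ and $j$, and the second joins them by an edge. The \emph{random gluing} $\Gamma^*$ pairs all ports uniformly at random, with independent uniform parities.

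For $v,w\ge0$ with $2v+w\le1$, let $\E_{v,w}$ give the ports independent states $\sta,\stb,\stc,0$ with probabilities $v,v,w,1-2v-w$. For a fixed network, set
\[
\bar D(v,w)=\E_{v,w}D,\qquad \chi=\chi(v,w)=2v^2+w^2 .
\]

We define $\Dg$ like $D$, but in characteristic zero, with each half-edge contributing its own indeterminate to $A$, and without the state $\stc$. The unit weights of an odd gluing can be made generic by scaling two rows. For an ordinary multigraph, $\Dg$ is the number of vertices minus $\sigma$. Subdividing an edge twice changes neither $D$ nor $\Dg$. Subdividing it once, or performing a switching, changes them by $O(1)$.

\subsection{The Upper Bound}
\begin{lemma}[Upper gluing bound]\label{lem:upper}
Let $\Gamma$ be a network with $2L$ ports, possibly random, and let $q=1+\eta\in(1,2]$. Then
\[
\E\, q^{D(\Gamma^*)}\le(2L+1)\max_{v,w}\frac{\E\,\E_{v,w}\,q^{D}}{(1+\eta\chi)^L}.
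\]
\end{lemma}

\begin{proof}
For signed measures $\mu,\mu'$ on the four states, set $\langle\mu,\mu'\rangle=\sum_{U,U'}\mu(U)\mu'(U')q^{\dim(U\cap U')}$. The measures with $\mu(\sta)=\mu(\stb)$ form a Euclidean space $\mathcal H$ with orthonormal basis
\[
e_0=\delta_0,\qquad e_1=\frac{\delta_\sta+\delta_\stb-2\delta_0}{\sqrt{2\eta}},\qquad e_2=\frac{\delta_\stc-\delta_0}{\sqrt\eta}.
\]
The probability measure with parameters $v,w$ has squared norm $1+\eta\chi$.

Fix the states of all ports except $i$ and $j$. Let $f(U,U')$ be the value of $q^D$ when these two have states $U,U'$, and extend $f$ bilinearly to measures.

\begin{claim}\label{cl:local}
The average of $q^D$ over the two gluings of $i$ and $j$ is at most $\sum_kf(e_k,e_k)$.
\end{claim}
\begin{proof}
Let $V\subseteq\F_2^2\oplus\F_2^2$ consist of the data at $i,j$ of the vectors that satisfy all other conditions. Restricting these data to a subspace $V'$ gives $D=D_0+\dim(V\cap V')$, and we may assume $D_0=0$. Since $A$ is symmetric and every state has dimension at most one, $V$ is isotropic for the form $\sum_{k\in\{i,j\}}(x_ky_k'-x_k'y_k)$. With $\partial(U,U')=f(U,U')-f(U,0)-f(0,U')+1$, we have
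\[
\sum_kf(e_k,e_k)=1+\frac1{2\eta}\sum_{U,U'\in\{\sta,\stb\}}\partial(U,U')+\frac1\eta\,\partial(\stc,\stc).
\]
Suppose that some non-zero vector of $V$ vanishes at $i$ or at $j$. By isotropy, $V=V_1\oplus V_2$ for two states $V_1,V_2$. Then $\partial(U,U')=\eta^2\one[U=V_1,U'=V_2]$, and both quantities in the claim equal
\[
1+\tfrac\eta2\one[V_1,V_2\in\{\sta,\stb\}]+\eta\one[V_1=V_2=\stc].
\]
Otherwise $\partial(U,U')=\eta\one[V\cap(U\oplus U')\ne0]$. Let $V_{\rm e},V_{\rm o}$ be the planes defined by the two gluings. Then $\sum_kf(e_k,e_k)=\frac12(|V\cap V_{\rm e}|+|V\cap V_{\rm o}|)$, which is the average of $2^D$ over the two gluings.
\end{proof}

Glue $L-t$ random pairs of ports, and let $P_t(\mu)$ be the expectation of $\sum_{U_1,\dots,U_{2t}}q^{D}\prod_i\mu(U_i)$, where the sum is over the states of the remaining ports. This is a homogeneous polynomial of degree $2t$ on $\mathcal H$. Let $\mathcal C\subset\mathcal H$ be the cone of non-negative measures. Summing Claim~\ref{cl:local} over ordered pairs of ports gives
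\[
2t(2t-1)P_{t-1}\le\Delta P_t\quad\text{on }\mathcal C,
\]
where $\Delta$ is the Laplacian.

Next, $\nabla P_t(\mu)\in\mathcal C$ for $\mu\in\mathcal C$. Indeed, fix the states of all ports but one. By isotropy, the possible data at the last port form a state $V_1$. As a function of the measure at that port, $q^D$ is thus a positive multiple of $\langle\cdot,\delta_{V_1}\rangle$. On $\mathcal H$, both $\delta_\sta$ and $\delta_\stb$ act as $(\delta_\sta+\delta_\stb)/2\in\mathcal C$.

So $\nabla P_t$ has non-positive inner product with every outward normal of $\mathcal C$. Let $\varphi$ be the standard Gaussian density on $\mathcal H$. Since $\operatorname{div}(\varphi\nabla P_t)=\varphi\cdot(\Delta P_t-2tP_t)$, the divergence theorem gives
\[
(2t-1)\int_{\mathcal C}\varphi P_{t-1}\le\int_{\mathcal C}\varphi P_t .
\]
Hence $(2L-1)!!\,P_0\int_{\mathcal C}\varphi\le\int_{\mathcal C}\varphi P_L$. The lemma follows, because $P_0=\E q^{D(\Gamma^*)}$ and, in three dimensions, $\int_{\mathcal C}\varphi\|\mu\|^{2L}=(2L+1)!!\int_{\mathcal C}\varphi$.
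\end{proof}

\begin{corollary}\label{cor:upper}
Let $\Gamma$ be a fixed network with $2L\le n$ ports.
\begin{enumerate}
\item Wvhp, $D(\Gamma^*)\le\max_{v,w}\big(\bar D(v,w)-L\chi\big)+\tO(\sqrt L)$.
\item If $\bar D(v,w)\le\Lambda+L\chi/10$ for all $v,w$, then wvhp $D(\Gamma^*)\le\Lambda+\tO(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $q=e^\beta$. Concavity gives $1+\eta\chi\ge q^\chi$, and bounded differences give
\begin{equation}\label{eq:mgf}
\log\E_{v,w}q^D\le\beta\bar D(v,w)+\beta^2L/4 .
\end{equation}
Part (1) follows from Lemma~\ref{lem:upper} and Markov's inequality, with $\beta=1/(2\sqrt L)$.

For (2), take $\beta=1/100$. It suffices to show that $\log\E_{v,w}q^D\le\beta(\Lambda+L\chi)$. If $q(2v+w)>1$, then $\chi\ge1/4$, and this follows from \eqref{eq:mgf}. Otherwise, tilt the law of the states by $q^D$. Given the other ports, each open state of a port has at most $q$ times its original probability. So a tilted sample can be obtained from a sample with parameters $qv,qw$ by closing some ports. By convexity, $\log\E_{v,w}q^D$ is at most $\beta$ times the tilted mean of $D$, which is at most $\beta\bar D(qv,qw)$.
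\end{proof}

\subsection{The Lower Bound}
\begin{lemma}[Lower gluing bound]\label{lem:lower}
Let $\Gamma$ be a fixed network with $2L\le n$ ports, and let $v<1/2$. Wvhp,
\[
\Dg(\Gamma^*)\ge\E_{v,0}\Dg-2Lv^2-\tO\big(\sqrt{L/(1-2v)}\big).
\]
\end{lemma}
\begin{proof}
Glue $L-t$ random pairs, open $k$ random remaining ports with uniform states in $\{\sta,\stb\}$, and close the rest. Let $g_t(k)$ be the mean of $\Dg$. Suppose that $k\le2t-2$. For a closed port $i$, let $m_i\in\{0,1,2\}$ count the states in $\{\sta,\stb\}$ which would raise $\Dg$ if given to $i$. Let $\pi$ be the average of $m_i/2$ over closed ports, so that $\E\pi=g_t(k+1)-g_t(k)$.

Now glue two closed ports $i,j$. All solutions survive. Each pair of states counted by $m_im_j$ yields a new solution for one of the two parities, and the new solutions for a given parity have independent data at $i$. So the mean gain is at least $m_im_j/2$. Averaged over $i\ne j$, this is at least $2\pi^2-2/(2t-k-1)$. Since $2\pi^2\ge4v\pi-2v^2$,
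\[
g_{t-1}(k)\ge g_t(k)+4v\big(g_t(k+1)-g_t(k)\big)-2v^2-\frac2{2t-k-1}.
\]
Average over $k\sim\mathrm{Bin}(2t-2,2v)$. The increments of $g_t$ lie in $[0,1]$, and the total variation distance between $k$ and $k+1$ is $O((tv(1-2v))^{-1/2})$. Therefore
\[
\E g_{t-1}\big(\mathrm{Bin}(2t-2,2v)\big)\ge\E g_t\big(\mathrm{Bin}(2t,2v)\big)-2v^2-O\big((t(1-2v))^{-1/2}\big).
\]
Summing over $t$ proves the bound in expectation. Azuma's inequality for random pairings shows that wvhp $\Dg(\Gamma^*)$ is within $\tO(\sqrt L)$ of its mean.
\end{proof}

\section{The Leaf-Removal Process}\label{sec:ks}

In this section $G$ is a uniformly random graph with $dn/2$ edges, where $1/3\le d=O(1)$, and $\varepsilon=|d-e|$. At each step we remove the least leaf and its neighbor, and discard isolated vertices. Let $n_k$ be the current number of vertices of degree $k$, and set
\[
H=\sum_kkn_k,\qquad x=n_1/H,\qquad z=\sqrt{dH/n}.
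\]
Thus $z$ decreases from $d$, and the process ends when $n_1=0$.

\subsection{The Degree Sequence}
We reveal configuration models with the following device, as in Kim's Poisson cloning model \cite{Kim}. Give the half-edges independent uniform \emph{labels} in $[0,1]$. To pair a half-edge, take as its partner the other unpaired half-edge of largest label. If our choices do not depend on the labels of unpaired half-edges, the pairing is uniform. The \emph{clock} $\rho$ is the label of the latest partner. When $h$ half-edges are unpaired, the next pairing lowers $\log\rho$ by an exponential variable of mean $1/(h-1)$. So, starting from $h_0$ half-edges, wvhp at all times
\begin{equation}\label{eq:clock}
\log\rho=\tfrac12\log(h/h_0)+\tO(h^{-1/2}).
\end{equation}

\begin{lemma}[Degree profile]\label{lem:profile}
Wvhp the maximum degree is at most $\log n$, and at every step, for all $k\ge3$,
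\[
n_k=\frac{(1-x)Hz^{k-1}}{k!\,(e^z-1)}+\tO\big(1+\sqrt{nz^k/k!}\big).
\]
\end{lemma}
\begin{proof}
Give the vertices independent Poisson$(d)$ numbers of labeled half-edges, and reveal edges as they are removed. Conditioning on total degree $dn$ and on simplicity gives $G$, and this event has probability $n^{-O(1)}$.

Before conditioning, consider after any pairing an undeleted vertex with at least two unpaired half-edges. Replacing its labels below $\rho$ by any other set of at least two such labels does not change the history. Given the history, these vertices therefore have independent Poisson$(d\rho)$ degrees conditioned to be at least two. Bernstein's inequality, applied to $n_k$ and to their total degree, gives the formula with $d\rho$ in place of $z$. By \eqref{eq:clock}, the two differ by a relative error $\tO(H^{-1/2})$, which the error term absorbs. The statement is trivial when $H=\tO(1)$.
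\end{proof}

\subsection{An Approximate Invariant}
The fluid limit of the process was solved in \cite{AFP}. We use the following quantity, which is constant along it:
\[
\Phi=ue^z+\log u,\qquad u=\frac{(1-x)z}{e^z-1}.
\]
Its value at $x=0$ is $\Phi_0(z)=\frac z2\coth\frac z2-\log\frac{\sinh(z/2)}{z/2}$. This function is strictly increasing, and
\begin{equation}\label{eq:phi0}
\Phi_0(z)=1+z^2/24+O(z^4),\qquad 0\le x\le\Phi_0(z)-\Phi .
\end{equation}

\begin{lemma}\label{lem:invariant}
Wvhp, as long as $z\ge n^{-1/3}\log^Kn$, we have $\Phi=\log d+\tO\big(\sqrt{(z+\varepsilon)/H}\big)$.

Suppose also that $n^{-1/3+\delta}\le z_0\le n^{-\delta}$ and $\varepsilon\le n^{-\delta}z_0$ for a fixed $\delta>0$. Then $\sqrt{nz_0/2e}\,(\Phi-\log d)$, as a function of $t=z_0/z$ and until the process ends, converges to a standard Brownian motion $W_t$.
\end{lemma}
\begin{proof}
Initially $z=d$ and $x=e^{-d}+\tO(n^{-1/2})$, so $\Phi=\log d+\tO(n^{-1/2})$. Stop the process if Lemma~\ref{lem:profile} fails or if $|\Phi-\log d|>z+\varepsilon$. Until then $u$ is bounded below, the $j$th derivatives of $\Phi$ in $(n_1,H)$ are $O(H^{-j})$, and $x=O(z+\varepsilon)$ by \eqref{eq:phi0}.

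Given the past and its degrees $d_i$, the remaining graph is uniform. By McKay's switching bound \cite{McKay}, it contains a given graph $F$ with at most $\log n$ edges with probability at most $(1+\tO(1/H))H^{-e(F)}\prod_i(d_i)_{\deg_F(i)}$. So, up to total variation $\tO(1/H)$, the neighbor of the leaf and its other neighbors have independent degrees $k,k_1,\dots,k_{k-1}$, each equal to $j$ with probability $jn_j/H$. The step has increments
\[
\Delta H=-2k,\qquad\Delta n_1=-1-\one[k=1]+\sum_{j<k}\big(\one[k_j=2]-\one[k_j=1]\big).
\]
Let $\alpha=2n_2/H$ and $\beta=\sum_kk(k-1)n_k/H$. Up to $\tO(1/H)$,
\[
H\,\E\Delta x=-1+x+\beta(\alpha+x),\qquad H\,\E\Delta z=-z(1+\beta).
\]
The main terms in Lemma~\ref{lem:profile} give $\alpha=u$ and $\beta=ue^z$. For these values, with $g=ze^z/(e^z-1)=\beta/(1-x)$, the linear term of $H\,\E\Delta\Phi$ is
\[
(1+\beta)\big[1-g(u+x)-(1+\beta)(1-g)-z\beta\big]=(1+\beta)\big[g(\beta-u)-z\beta\big]=0 .
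\]
The errors in $\alpha$ and $\beta$ are $\tO(\sqrt{z/H})$. Their sum is only $\tO(1/H+n^{-1/2})$, because $\alpha+\beta-2(1-x)=\sum_{k\ge4}k(k-3)n_k/H$ does not involve $n_3$. Since $u$ and $ue^z$ are $1+O(z+x)$, we obtain
\[
H\,\E\Delta\Phi=\tO\big(1/H+n^{-1/2}+\varepsilon\sqrt{z/H}\big).
\]
Also $\partial\Phi/\partial H=O((z+x)/H)$, and $\Delta n_1\neq0$ with probability $\tO(z+x)$. So $\E(\Delta\Phi)^2=\tO((z+\varepsilon)/H^2)$, while $\Delta\Phi=\tO(1/H)$. Freedman's inequality gives the first statement up to the stopping time. The bound is smaller than $z+\varepsilon$, so wvhp we never stop.

In the second statement, the accumulated drift is $o((nz_0)^{-1/2})$ for bounded $t$, and the steps with $z\ge n^{-\delta/2}$ are negligible. In later steps $x=o(z)$, by \eqref{eq:phi0}. Each of $\Delta n_1=\pm1$ then has probability asymptotic to $z/2$, and $\E(\Delta n_1)^2\sim z$. As $\partial\Phi/\partial n_1\sim-2/H$, a step has variance asymptotic to $4z/H^2$. It lowers $H$ by $4+o(1)$ on average. The accumulated variance is thus asymptotic to $\int z\,dH/H^2\sim2e/(nz)$, and the martingale functional central limit theorem \cite{HH} applies.
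\end{proof}

From now on, $z$, $H$ and $n_k$ denote the final values, which describe the core. The case $d=e+O(n^{-1/2})$ of part (1) below is due to Budzinski and Contat \cite{BC}.

\begin{proposition}[Size of the core]\label{prop:size}\leavevmode
\begin{enumerate}
\item If $n^{2/5}(d-e)\to\lambda\in[-\infty,\infty]$, then $n^{1/5}z/\kappa\to\zeta_\lambda$ in distribution, where $\zeta_{-\infty}=0$ and $\zeta_\infty=\infty$.
\item If $d-e\ge n^{-2/5}\log^Kn$, then whp $z=\Theta(\sqrt\varepsilon)$. If $d<e$, then whp $z=\tO(n^{-1/3}+1/(n\varepsilon^2))$.
\item If $n^{-2/5}\ll e-d\le n^{-1/3-\delta}$, then $n\varepsilon^2z/(2e^3)\to\mathcal N^2$ in distribution.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\Phi\le\Phi_0(z)$ throughout, with equality exactly when the process ends. In the first case of (2), the error in Lemma~\ref{lem:invariant} is $o(\varepsilon)$ while $z=\Omega(\sqrt\varepsilon)$, so the process ends with $\Phi_0(z)-1\sim\log d-1$. In the second case, ending within the range of the lemma requires $\varepsilon^2nz^2=\tO(z+\varepsilon)$, which gives the bound.

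For (1), by (2) we may assume $\varepsilon=\tO(n^{-2/5})$. Take $z_0=\kappa n^{-1/5}$, so that $\sqrt{2e/(nz_0)}=z_0^2/24$. By Lemma~\ref{lem:invariant} and \eqref{eq:phi0}, the final value of $z_0/z$ converges to
\begin{equation}\label{eq:tau}
\tau=\inf\{t>0:W_t+24\lambda/(e\kappa^2)\ge t^{-2}\}.
\end{equation}
Here we use that $W$ crosses the barrier as soon as it touches it. With $B_s=sW_{1/s}$, we have $1/\tau=\zeta_\lambda$. For (3), take $z_0=2e^3/(n\varepsilon^2)$. Now $z_0/z$ converges to the time at which $W$ hits $1$, which has the law of $\mathcal N^{-2}$.
\end{proof}

\section{Upper Bounds on the Corank of the Core}\label{sec:upper}

\subsection{The Skeleton}
Given its degrees, the core is a uniformly random graph. In this section and the next, we fix a degree sequence as in Lemma~\ref{lem:profile}, with $x=0$ and $z=o(1)$, and let $\cG$ be its configuration model. Write $N=n_3$. Then
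\begin{equation}\label{eq:degrees}
\begin{gathered}
N=(1+o(1))\frac{Hz}6+\tO(1),\qquad n_4=(1+o(1))\frac{Hz^2}{24}+\tO(1),\\
\sum_{k\ge5}k^4n_k=O(Hz^3)+\tO(1).
\end{gathered}
\end{equation}

The \emph{skeleton} of $\cG$ is obtained by deleting isolated cycles and suppressing vertices of degree two. It is a configuration model, with $M$ edges say. Any configuration model has $O_P(\log n)$ isolated cycles, by a first moment bound, and each has corank at most two. On the other components, a kernel vector is determined by its values at the skeleton vertices and their neighbors. Hence
\begin{equation}\label{eq:trivial}
D(\cG)\le4M+O_P(\log n).
\end{equation}

Call a skeleton edge \emph{even} or \emph{odd} according to the length of its path. Apart from isolated cycles, $D(\cG)$ depends only on the skeleton and these parities. A given vertex of degree two lies on an isolated cycle with probability $1/(2M+1)$. The other $n_2'$ such vertices are spread over the $M$ edges as a uniform composition, independently of the skeleton. Equivalently, the counts are independent geometric variables of mean $n_2'/M$, conditioned on an event of probability $n^{-O(1)}$. So the even edges form a uniformly random set given their number $j$, and if $M\to\infty$ then whp
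\begin{equation}\label{eq:parity}
M-2j=\frac{M^2}{2n_2'+M}+\tO(\sqrt M),\qquad n_2'\sim n_2 .
\end{equation}

To \emph{cut} a skeleton edge is to replace it by two pendant ports. Gluing them with the right parity restores the value of $D$. If all edges at a vertex are cut we get a \emph{star}, for which
\begin{equation}\label{eq:star}
D=(\#\sta-1)_++\one[\text{all ports have state $\stb$ or $\stc$, and $\#\stc$ is even}].
\end{equation}
The indicator counts the solution that is non-zero at the center. For a cubic star, this gives
\begin{equation}\label{eq:cubic}
\E_{v,w}(1+\eta)^D=1+3\eta(v^2+vw^2)+\eta^2v^3 .
\end{equation}

\begin{lemma}[Small cores]\label{lem:small}
If $z=\tO(n^{-1/5})$, then whp $D(\cG)=\tO(1+\sqrt{nz^3})$.
\end{lemma}
\begin{proof}
By \eqref{eq:trivial} we may assume $nz^3\ge\log^Kn$. By \eqref{eq:parity}, changing $\tO(\sqrt N)$ random parities leaves exactly $\lfloor M/2\rfloor$ even edges. The result is a random gluing of stars, conditioned on an event of probability at least $1/(M+1)$. The right side of \eqref{eq:cubic} is at most $e^{\eta^2}(1+\eta\chi)^{3/2}$. The other stars have total dimension at most $\sum_{k\ge4}kn_k=\tO(\sqrt N)$. Apply Lemma~\ref{lem:upper} with $\eta=N^{-1/2}$, and then Markov's inequality.
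\end{proof}

\subsection{The Supercritical Core}
\begin{proposition}[Large cores]\label{prop:super}
If $n^{-1/5}\log^Kn\le z=o(1)$, then whp $D(\cG)=\tO(Q)$, where $Q=1+1/(nz^6)$.
\end{proposition}
\begin{proof}
By \eqref{eq:degrees} and \eqref{eq:parity}, we have $M\sim3N/2$, $n_4\sim zN/4$ and $M-2j\sim3zN/8$. Keep $M-2j$ random odd edges, and cut the other $L=2j$ edges. Call the resulting components \emph{clusters}. Given the clusters, the skeleton is their random gluing conditioned on an event of probability at least $1/(L+1)$. It therefore suffices to bound $D$ wvhp for the random gluing.

The kept edges form a uniform partial pairing that covers an $O(z)$ fraction of the half-edges. So a cluster is dominated by a branching process with mean offspring $O(z)$. Whp every cluster is a tree with at most $\log^3n$ ports. Call two cubic vertices joined by a kept edge a \emph{double star}. Let $k$ denote the number of ports of a cluster. By \eqref{eq:degrees}, the cluster of a given kept edge has $\E[k^2;\text{ not a double star}]=O(z)$. So whp $\sum k^2=o(zN)$, where the sum is over all clusters other than double stars and stars with $k\le4$. In particular there are $(3/8+o(1))zN$ double stars. We fix clusters with these properties.

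We use two facts about a cluster. First, a solution with zero data at all ports but one is zero, by induction along the tree. So $\bar D\le\binom k2(2v+w)^2$. Second, $x^\top Ax=0$, so every solution has data $(1,1)$ at an even number of ports. So $\bar D(v,w)\le\bar D(v,0)+\binom k2w^2$.

To \emph{pin} a cubic star is to give its center the state $0$.

\begin{claim}\label{cl:gap}
Let $q=1+\eta$ with $\eta\le\log^{-4}n$, and pin each cubic star independently with probability $\eta$. For an absolute constant $c>0$, the union of the clusters satisfies $\E\,\E_{v,w}q^D\le(1+\eta\chi)^Le^{-c\eta zN\chi}$.
\end{claim}
\begin{proof}
We compare each cluster with $(1+\eta\chi)^{k/2}$. Pinning removes the indicator in \eqref{eq:star}, so it subtracts $\eta^2(v^3+3vw^2)$ from \eqref{eq:cubic}. A cubic star therefore has ratio at most $\exp(-\eta w^2(1-2v))$. For any other cluster, the logarithm of the ratio is at most $\eta(\bar D-k\chi/2+o(k^2\chi))$.

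A star with four ports has $\bar D(v,0)-4v^2=2v^2(1-v)^2$, by \eqref{eq:star}. A double star has one solution for each center whose ports both have state $\sta$. It has one more if one center has both ports in state $\stb$ and the other has a port in state $\sta$. So it has $\bar D(v,0)-4v^2=-2v^2(1-v)^2$. In total, the logarithm of the ratio is at most
\[
\eta N\Big[-\tfrac12w^2(1-2v)-\tfrac14zv^2(1-v)^2+O(zw^2)+o(zv^2)\Big].
\]
If $1-2v$ exceeds a large multiple of $z$, the first term absorbs the third. Otherwise $w=O(z)$ and $v\ge1/4$, and the second term absorbs it.
\end{proof}

Let $t=\lfloor\gamma zN\rfloor$, where the constant $\gamma\le1$ is chosen below. For $t'\le t$ and $m=m_1+m_2\le2t'$, form $\Gamma_{t',m}$ as follows. Glue $L-t'$ random pairs of ports. Give $m_1$ random remaining ports uniform states in $\{\sta,\stb\}$, give $m_2$ others the state $\stc$, and close the rest. The \emph{weight} of a solution is the number of centers of cubic stars at which it is non-zero. Its \emph{size} is the number of glued ports at which its data are non-zero.

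\begin{claim}\label{cl:weight}
Let $Y\ge1$. Wvhp, either some solution has weight above $Y$, or $D(\Gamma_{t',m})\le\tO(\sqrt Y)+Cm^2/(zN)$, where $C$ is an absolute constant.
\end{claim}
\begin{proof}
Pin with probability $\eta=Y^{-1/2}\log^{-4}n$, and apply Lemma~\ref{lem:upper} to the ports that are to be glued. Choosing the roles of all ports independently costs a factor $n^{O(1)}$. With $a=1-t'/L$, the ports then have independent states with parameters $v'=av+m_1/(4L)$ and $w'=aw+m_2/(2L)$. Let $\chi'=\chi(v',w')$. The triangle inequality gives $a^2\chi\ge\chi'-m\sqrt{\chi'}/L$, and hence
\[
(1+\eta\chi)^{aL}\ge(1+\eta a^2\chi)^L\ge(1+\eta\chi')^Le^{-\eta m\sqrt{\chi'}} .
\]
By Claim~\ref{cl:gap}, the pinned network has
\[
\E q^D\le n^{O(1)}\max_{\chi'\ge0}\exp\big(\eta m\sqrt{\chi'}-c\eta zN\chi'\big)\le n^{O(1)}q^{Cm^2/(zN)} .
\]
So wvhp it has $D\le\tO(1/\eta)+Cm^2/(zN)$. A random solution is non-zero at each coordinate of the joint support with probability $1/2$. If all weights are at most $Y$, this support therefore contains at most $2Y$ centers. Then wvhp pinning lowered $D$ by only $\tO(1+\eta Y)$.
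\end{proof}

\begin{claim}\label{cl:size}
Wvhp every solution of size $s$ has weight $\tO\big(1+s^{3/2}N^{-1/2}+zs+m^2/(zN)\big)$.
\end{claim}
\begin{proof}
Let $L'=L-t'$, $\beta^2=s/(2L'-s)$ and $\beta_1=\beta+2m/L$. We may assume $\beta_1\le\log^{-3}n$, since the weight is at most $N$. Consider a vector with non-zero data at $s$ of the ports to be glued, of which $s_1$ have data $(1,0)$ or $(0,1)$. It satisfies the gluing equations with probability at most
\[
2^{-s_1/2}\binom{L'}{s/2}\Big/\binom{2L'}{s}\le n^{O(1)}\,2^{-s_1/2}\beta^s(1+\beta^2)^{-L'} .
\]
Multiply by $e^{\text{weight}}$ and sum over vectors, again making the roles of the ports independent. The sum factors over clusters. A port contributes $1$ if its data are zero, at most $\beta_1$ if they are $(1,1)$, and at most $\beta_1/\sqrt2$ otherwise. So a cubic star contributes at most $1+\frac32\beta_1^2+O(\beta_1^3)$, and any other cluster contributes $1+O(k^2\beta_1^2)$. There are at most $2L/3$ cubic stars, and $L-L'\le zN$. The expected sum of $e^{\text{weight}}$ over solutions of size $s$ is thus at most
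\[
n^{O(1)}\exp O\big(N\beta_1^3+zN\beta_1^2+m\beta_1\big)\le n^{O(1)}\exp O\big(N\beta^3+zN\beta^2+m^2/(zN)\big).
\]
Markov's inequality and a union bound over $s$ finish the proof.
\end{proof}

We now show that wvhp
\begin{equation}\label{eq:boot}
D(\Gamma_{t,m})\le\tO(Q)+4Cm^2/(zN).
\end{equation}
For $m\ge t$ this is Claim~\ref{cl:weight} with $Y=N$, since $z\sqrt N\ge\log^Kn$. Let $m<t$ and $t_0=\lfloor t/(4\log n)\rfloor$. Suppose that wvhp $D(\Gamma_{t',m})\le\Lambda$, where $\Lambda\ge1+4Cm^2/(zN)$. We obtain $\Gamma_{t'+t_0,m}$ by closing $t_0$ random glued pairs. A solution of size $s$ survives this with probability at most $e^{-st_0/2L}$, and there are at most $2^\Lambda$ solutions. So wvhp all survivors have size $\tO(\Lambda/z)$. By Claim~\ref{cl:size} they have weight $\tO(\Lambda^{3/2}Q^{1/2})$. Claim~\ref{cl:weight} then gives
\[
D(\Gamma_{t'+t_0,m})\le\tO(\Lambda^{3/4}Q^{1/4})+\Lambda/4 .
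\]
This is at most $\Lambda/2$ unless $\Lambda=\tO(Q)$. Starting from $t'=\lceil t/2\rceil$ and $\Lambda=n$, we reach \eqref{eq:boot} within $\log_2n$ steps.

Finally, glue $L-t$ random pairs and consider the resulting network with $2t$ ports. By \eqref{eq:boot} and Markov's inequality, wvhp it has $\bar D(v,w)\le\tO(Q)+O(C\gamma t\chi)$ for all $v,w$. For $\gamma$ small enough, Corollary~\ref{cor:upper}(2) completes the proof.
\end{proof}

\section{The Critical Core}\label{sec:critical}

Let $b$ be a standard Brownian bridge, and define
\[
\theta=2n_4-\frac{9N^2}{2H},\qquad f(r)=\sqrt{3N}\,b(r)+\frac\theta2\,r(1-r^2),\qquad R(s)=\int_s^1f(r)\,dr .
\]
Our goal in this section is the following proposition.

\begin{proposition}[Corank of the critical core]\label{prop:critical}
Let $n^{-1/3+\delta}\le z=\tO(n^{-1/5})$ for a fixed $\delta>0$. We can couple $\cG$ and $b$ so that whp both $D(\cG)$ and $\Dg(\cG)$ equal $\frac12\max_{0\le s\le1}R(s)+O(N^{0.49})$.
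\end{proposition}

In this range $N$ is at least a power of $n$. By \eqref{eq:degrees}, $N/H=\tO(N^{-1/2})$, both $n_4$ and $\theta$ are $\tO(\sqrt N)$, and the vertices of degree at least five have total degree $\tO(1)$. Whp, for all $r,r'$,
\begin{equation}\label{eq:modulus}
f(r)=\tO(\sqrt N),\qquad f(r)-f(r')=\tO\big(1+\sqrt{N|r-r'|}\big).
\end{equation}

\subsection{Cutting the Core}
Let $L=2\lfloor N^{0.9}/2\rfloor$. We can generate $\cG$ by adding $L/2$ dummy vertices of degree two to the degree sequence, pairing, and then suppressing the dummies. Instead of suppressing them, split each dummy, and each of $L/2$ fixed real vertices of degree two, into two ports. The resulting network $\Gamma$ is a configuration model with $2L$ ports.

Glue the real vertices back evenly and the dummies oddly. This gives $\cG$, up to double subdivisions and $O_P(\log n)$ isolated cycles. The law of $\Gamma$ is invariant under permuting its ports. So we may replace $\cG$ by $\Gamma^*$ conditioned on having exactly $L/2$ even pairs. This event has probability at least $1/(L+1)$, so Corollary~\ref{cor:upper} and Lemma~\ref{lem:lower} still apply.

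\subsection{The Exploration}
Give each port an independent uniform \emph{priority} in $[0,1]$ and an independent uniform \emph{type} in $\{\sta,\stb\}$. For $w\le s$, form $\Gamma(s,w)$ as follows. Ports of priority above $s$ take their type as their state, ports of priority below $w$ take the state $\stc$, and the rest are closed. These states have parameters $v=(1-s)/2$ and $w$.

We lower $s$ from $1$ to $0$, opening each port as $s$ passes its priority, and we reveal $\Gamma$ by leaf removal, using the clock. A port is \emph{available} if it is unopened and its half-edge is unpaired. When an available port is opened we call it a \emph{starter}. It becomes a leaf or a deleted vertex, according to its type. The unpaired half-edges of leaves and deleted vertices are \emph{pending}. We pair them, taking a leaf first, until none remain, and only then continue to lower $s$. There are three kinds of partner.
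\begin{enumerate}
\item The partner lies at an undeleted vertex with $k\ge2$ unpaired half-edges. A leaf deletes this vertex. A half-edge from a deleted vertex only lowers $k$, and creates a leaf if $k=2$.
\item The partner lies at an available port. We say that the port is \emph{reached}.
\item The partner is pending. We call this a \emph{collision}.
\end{enumerate}
Whatever states the unopened ports have, steps of the first kind preserve $D$ and $\Dg$. A collision splits off dimension $0$ or $1$. A reached port becomes an isolated vertex or part of an isolated edge. It then contributes $1$ in exactly one of the states $\sta,\stb$, and $0$ in all other states. Let $J(s)$ count the reached ports of priority above $s$ whose type contributes $1$, and let $S(s)$ count the starters of priority above $s$. The type of a reached port does not affect the exploration, so wvhp for all $s$,
\begin{equation}\label{eq:J}
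J(s)=L(1-s)-S(s)/2+\tO(\sqrt L).
\end{equation}

Let $h$ be the number of unpaired half-edges, starting from $h_0=H+L$, and measure time by $r=\sqrt{h/h_0}$. Let $Z(r)$ be the number of pending half-edges plus the number of available ports. The exploration ends when $Z=0$. Set $r_*=N^{-0.21}$.

\begin{lemma}\label{lem:Z}
There is a coupling in which whp the exploration reaches $r_*$, and for all $r\ge r_*$,
\[
Z(r)=2Lr^2+rf(r)+\tO(N^{0.45}).
\]
\end{lemma}
\begin{proof}
Let $n_k(r)$ count the undeleted vertices with $k\ge2$ unpaired half-edges. Such a vertex has exactly $k$ labels below the clock, and a vertex of degree $k$ with all its labels below the clock is untouched. By \eqref{eq:clock} and Bernstein's inequality, wvhp for $r\ge r_*$,
\[
n_3(r)=Nr^3+\tO(\sqrt{Nr^3}),\qquad n_4(r)=n_4r^4+\tO(N^{1/4}).
\]
We stop all martingales if these estimates fail. Note that $n_3(r)/h=\tO(N^{-1/2})$.

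A pairing of the second or third kind lowers $Z$ by two. A pairing of the first kind changes $Z$ by $\xi=k-2$ if it starts at a leaf, and by $\xi=-\one[k\ge3]$ otherwise. Group the pairings into \emph{rounds}: a pairing from a deleted vertex, followed by the pairing from the leaf it creates, if there is one. Only the first pairings of starters of type $\sta$ lie outside rounds. Wvhp they contribute $\tO(L/\sqrt N)=\tO(N^{0.4})$ to $\sum\xi$.

Since $2n_2(r)=h-Z-3n_3(r)-4n_4(r)-\tO(1)$, the sum of $\xi$ over a round has conditional mean
\[
\frac1h\Big[-3n_3(r)-4n_4(r)+\frac{2n_2(r)}h\big(3n_3(r)+8n_4(r)\big)+\tO(1)\Big]
=\frac{2\theta r^4+\tO(N^{1/4}+Z/\sqrt N)}h .
\]
Its conditional variance is $(6Nr^3+\tO(\sqrt N))/h$. Since $Z=O(N)$ always, these estimates first give $\sum\xi=\tO(\sqrt N)$, and hence $Z\le3L$.

All but $O(N)$ pairings lie in rounds that lower $h$ by four. Up to time $r$, the means therefore sum to $\theta(1-r^4)/4+\tO(N^{0.4})$, and the variances sum to $N(1-r^3)+\tO(\sqrt N)$. Apply the Skorokhod embedding for martingales \cite[Theorem A.1]{HH}. The fourth moments sum to $\tO(N)$, so whp the embedding times stay within $\tO(\sqrt N)$ of the summed variances. For a standard Brownian motion $W$, we get
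\[
\sum\xi=E(r)+\tO(N^{0.4}),\qquad E(r):=W_{N(1-r^3)}+\theta(1-r^4)/4 .
\]

A pairing is of the second or third kind with probability $(Z-1)/(h-1)$. So wvhp the number of such pairings up to time $r$ is
\begin{equation}\label{eq:hits}
\int_r^1Z(t)\frac{dt}t+\tO(\sqrt L).
\end{equation}
Thus $Z(r)=2L+E(r)-2\int_r^1Z(t)\,dt/t+\tO(N^{0.45})$. Solving this linear equation gives
\[
Z(r)=2Lr^2+E(r)-2r^2\int_r^1E(t)\,t^{-3}\,dt+\tO(N^{0.45}).
\]
Integrating by parts, the terms involving $E$ equal $r^2$ times the integral of $t^{-2}$ against the increments of $E$, as $t$ decreases from $1$ to $r$. This integral is a Gaussian process with independent increments, mean $\theta(1-r^2)/2$ and variance $3N(1/r-1)$. It is therefore $f(r)/r$ for a Brownian bridge $b$. The resulting expression for $Z(r)$ is positive for $r\ge r_*$, so the exploration does not end earlier.
\end{proof}

\begin{lemma}\label{lem:starters}
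Whp $S(s)=L(1-s^2)-R(s)+\tO(N^{0.48})$ for all $s\in[0,1]$. Moreover, the number of collisions, and the corank over $\F_2$ of the multigraph left at the end, are $\tO(N^{0.48})$.
\end{lemma}
\begin{proof}
A port is available exactly when its priority is below $s$ and its label is below the clock. Priorities and labels are independent and uniform. So wvhp, at all times with $r\ge r_*$, the number of available ports is
\begin{equation}\label{eq:avail}
2Lsr+\tO(N^{0.45}).
\end{equation}
Suppose that the latest starter was opened at time $r_0$. Then $s$ has not changed since $r_0$, when one half-edge was pending. By Lemma~\ref{lem:Z}, \eqref{eq:avail} and \eqref{eq:modulus}, the number of pending half-edges is
\[
r\big[f(r)-f(r_0)-2L(r_0-r)\big]+\tO(N^{0.45})\le\tO(N/L+N^{0.45})=\tO(N^{0.45}).
\]
Since $\sum1/h=O(\log n)$, there are $\tO(N^{0.45})$ collisions before $r_*$.

Consider a time $r\ge r_*$ at which nothing is pending. By \eqref{eq:hits}, the number of reached ports is $L(1-r^2)+R(r)+\tO(N^{0.45})$. Subtracting this and $Z(r)$ from $2L$ gives
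\[
S(s)=L-Lr^2-rf(r)-R(r)+\tO(N^{0.45}).
\]
By \eqref{eq:avail}, $2Ls=2Lr+f(r)+\tO(N^{0.45}/r)$. Hence $Ls^2=Lr^2+rf(r)+\tO(N^{0.45})$ and $s-r=\tO(N^{-0.24})$. This proves the formula for $S(s)$ at such times.

At time $r_*$ we have $s\sim r_*$ and $Z=O(N^{0.48})$, and the remaining vertices of degree at least three have total degree $\tO(N^{0.37})$. So there are $O(N^{0.48})$ later starters and collisions. For smaller $s$, both $Ls^2$ and $R(s)-R(0)$ are $O(N^{0.48})$. The multigraph left at the end is a configuration model, and \eqref{eq:trivial} bounds its corank.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:critical}}
All estimates below hold whp, uniformly in $s$ and $w$, up to an error $\tO(N^{0.48})$ that we omit. By \eqref{eq:J} and Lemma~\ref{lem:starters},
\begin{equation}\label{eq:JR}
J(s)=2Lv^2+R(s)/2,\qquad v=(1-s)/2 .
\end{equation}
By bounded differences, the values of $D$ and $\Dg$ on $\Gamma(s,w)$ agree with their means given $\Gamma$. It suffices to check this on a grid of mesh $1/L$, since the means are $O(L)$-Lipschitz.

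\smallskip\noindent\textbf{Lower bound.}
We have $\Dg(\Gamma(s,0))\ge J(s)$. Lemma~\ref{lem:lower} and \eqref{eq:JR} give $\Dg(\cG)\ge R(s)/2$ for all $s\ge N^{-0.05}$. By \eqref{eq:modulus}, this extends to all $s$.

\smallskip\noindent\textbf{Upper bound.}
Opening a port never lowers $D$, and it raises $D$ if the port is counted by $J$. So
\[
D(\Gamma(s,w))-J(s)\le D(\Gamma(w,w))-J(w).
\]
To bound the right side, run the exploration down to priority $w$. All unopened ports now have state $\stc$. Continue the exploration, changing the state of each later starter from $\stc$ to its type, and leaving reached ports in state $\stc$. Each change lowers $D$ by at most one, and these reached ports contribute nothing.

Some changes do not lower $D$ at all. Call a component of $\Gamma$ a \emph{tripod} if it consists of three paths from a cubic vertex to three ports. If all three ports have state $\stc$, a solution on the tripod is constant, and the equation at the center forces it to vanish. So the first change in such a tripod costs nothing. After suppressing vertices of degree two, a cubic vertex is the center of a tripod with probability asymptotic to $(2L/3N)^3$. By Azuma's inequality there are $\Theta(N^{0.7})$ tripods. At least $cN^{0.7}w^3$ of them have all three priorities below $w$, for a constant $c>0$. Lemma~\ref{lem:starters} now gives
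\[
D(\Gamma(w,w))-J(w)\le S(0)-S(w)-cN^{0.7}w^3=Lw^2+R(w)-R(0)-cN^{0.7}w^3 .
\]
Since $R(w)-R(0)=\tO(w\sqrt N)$, the last three terms together are at most $\tO(N^{0.4})$. With \eqref{eq:JR}, this shows that $\bar D(v,w)-L\chi\le R(s)/2$. Corollary~\ref{cor:upper}(1) gives $D(\cG)\le\frac12\max R$. Since $\Dg(\cG)\le D(\cG)$, the proposition follows.\qed

\section{Proof of the Main Theorems}\label{sec:proofs}

By passing to subsequences, we may assume that $np\to d_0\in[0,\infty]$. If $d_0=\infty$, then whp $\df(G)=0$ by \cite{DGM}. If $d_0<1$, then whp the core consists of $O_P(1)$ disjoint cycles, so $\df(G)=O_P(1)$. Otherwise we condition on the number of edges. Then $d=np+O_P(n^{-1/2})$, and Section~\ref{sec:ks} applies.

If $e<d_0<\infty$, then $z=\Theta(1)$. By Lemma~\ref{lem:profile}, the average degree of the core is bounded, and bounded away from two. Given its vertex set and number of edges, the core is a uniformly random graph of minimum degree at least two \cite{AFP}. Such a graph has corank $O_P(1)$, by \cite[Theorem 1.12(A)]{GKSS}.

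In the remaining case $z=o_P(1)$, and we condition on the degrees of the core. The results of Sections~\ref{sec:upper} and~\ref{sec:critical} pass from $\cG$ to the core: the upper bounds by conditioning on simplicity, and Proposition~\ref{prop:critical} by Janson's coupling. By \eqref{eq:sandwich}, $\Dg(G_{\KS})\le\df(G)\le D(G_{\KS})$. By \eqref{eq:degrees},
\begin{equation}\label{eq:params}
3N=(1+o(1))\frac{nz^3}{2d}+\tO(1),\qquad\theta=-(1+o(1))\frac{nz^4}{24d}+\tO(1).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:match}]
Suppose first that $\lambda$ is finite, and write $z=\kappa n^{-1/5}\zeta$. Then $\zeta\to\zeta_\lambda$ in distribution, by Proposition~\ref{prop:size}. Since $N=O_P(n^{2/5})$, Theorem~\ref{thm:match} follows from Proposition~\ref{prop:critical} and \eqref{eq:sandwich}. By \eqref{eq:params} and $\kappa^5=1152e$,
\[
\sqrt{3N}\sim\frac{24}\kappa n^{1/5}\zeta^{3/2},\qquad\frac\theta2\sim-\frac{24}\kappa n^{1/5}\zeta^4 .
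\]
So $n^{-1/5}\df(G)$ converges in distribution to
\begin{equation}\label{eq:limit}
\frac{12}\kappa\max_{0\le s\le1}\int_s^1\Big(\zeta_\lambda^{3/2}\,b(r)-\zeta_\lambda^4\,r(1-r^2)\Big)dr,
\end{equation}
where $b$ is independent of $\zeta_\lambda$. By Blumenthal's zero--one law, almost surely $\int_s^1b>(1-s)^{3/2}$ for values of $s$ arbitrarily close to $1$. The drift contributes only $O((1-s)^2)$, so \eqref{eq:limit} is positive.

To identify this limit, write $B_s=sW_{1/s}$ and apply the strong Markov property at the time $\tau=1/\zeta_\lambda$ of \eqref{eq:tau}. This gives $B_{\zeta_\lambda r}=rB_{\zeta_\lambda}-\zeta_\lambda^{1/2}b(r)$ for a Brownian bridge $b$ independent of $\zeta_\lambda$. Hence
\[
\Psi_\lambda'(\zeta_\lambda r)=\zeta_\lambda^3\,r(1-r^2)-\zeta_\lambda^{1/2}b(r),
\]
and the integral in \eqref{eq:limit} is $\Psi_\lambda(\zeta_\lambda s)-\Psi_\lambda(\zeta_\lambda)$. As $\Psi_\lambda$ decreases after $\zeta_\lambda$, the limit is $\Xi_\lambda$.

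If $\lambda=-\infty$, then $z=o_P(n^{-1/5})$. When $z\le n^{-1/4}$ we use Lemma~\ref{lem:small}. Otherwise Proposition~\ref{prop:critical} gives $\df(G)=O_P(\sqrt N)$. In both cases $\df(G)=o_P(n^{1/5})$.

If $\lambda=\infty$, then $n^{1/5}z\to\infty$ in probability. When $z\ge n^{-1/5}\log^Kn$, Proposition~\ref{prop:super} gives $\df(G)=o_P(n^{1/5})$. Otherwise we use Proposition~\ref{prop:critical}. Here $\theta<0$, so
\[
R(s)\le\sqrt{3N}\,\|b\|_\infty(1-s)-\frac{|\theta|}8(1-s)^2\le\frac{6N\|b\|_\infty^2}{|\theta|}=O_P(1/z)=o_P(n^{1/5}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
If $\varepsilon\le n^{-2/5}\log^Kn$, part (1) follows from Theorem~\ref{thm:main}. Otherwise, combine Proposition~\ref{prop:size}(2) with Lemma~\ref{lem:small} if $d<e$, and with Proposition~\ref{prop:super} if $d>e$.

For part (2), Proposition~\ref{prop:size}(3) and \eqref{eq:params} give $\theta=o_P(\sqrt N)$ and $n\varepsilon^3\sqrt{3N}\to2e^4|\mathcal N|^3$ in distribution. The result follows from Proposition~\ref{prop:critical}.
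\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
We work in $\cG$, and may assume $n_4=O(\sqrt N)$. There are $O_P(\log n)$ isolated cycles. Every other special cycle gives a cycle of even edges in the skeleton.

The number of compositions with a prescribed set of $j$ odd parts is $\binom{(n_2'-j)/2+M-1}{M-1}$ for $j\equiv n_2'\pmod2$, and this decreases in $j$. So $j$ is stochastically dominated by $\mathrm{Bin}(M,1/2)$ conditioned on its parity. It follows that any $t$ given skeleton edges are all even with probability at most $2^{1-t}$.

Let $T=\sum_{k\ge3}k(k-1)n_k=4M+O(\sqrt N)$. The expected number of cycles of even edges is at most
\[
\sum_{t\le2M/3}\frac1t\prod_{i<t}\frac{T-6i}{2(2M-1-2i)} .
\]
Only $O(\sqrt N)$ factors exceed one, and these are $1+O(N^{-1/2})$. So the sum is $O(\log n)$. The last statement of the corollary now follows from Theorem~\ref{thm:main}.
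\end{proof}

\end{document}
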